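\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumerate, graphicx, tikz, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\vle}{\rotatebox[origin=c]{270}{$\leq$}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}

\title{Short Proofs for the Diameter and Automorphisms of Gelfand-Tsetlin Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Gao, Krakoff and Yang on the diameter and the combinatorial automorphism group of a Gelfand-Tsetlin polytope.
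\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Write a partition $\lam=(\lam_1\le\cdots\le\lam_n)$ along the diagonal of a triangular array, as in Figure~\ref{fig:array}. The real solutions of the displayed inequalities form the Gelfand-Tsetlin (GT) polytope $\GT_\lam$.

\begin{figure}[h]
\[
\begin{matrix}
\lam_1\\
\vle\\
z_{1,3}&\le&\lam_2\\
\vle&&\vle\\
z_{1,2}&\le&z_{2,2}&\le&\lam_3\\
\vle&&\vle&&\vle\\
z_{1,1}&\le&z_{2,1}&\le&z_{3,1}&\le&\lam_4
\end{matrix}
\]
\caption{The inequalities for $n=4$.}
\label{fig:array}
\end{figure}

The lattice points of $\GT_\lam$ index a basis of an irreducible representation of $GL_n(\mathbb C)$. An, Cho and Kim \cite{ACK} described its faces by ladder diagrams, and Liu, M\'esz\'aros and St.~Dizier \cite{LMS} showed that it is a flow polytope. Gao, Krakoff and Yang \cite{GKY} computed the diameter $\diam(\GT_\lam)$ of its 1-skeleton and the automorphism group $\Aut(\GT_\lam)$ of its face lattice. This paper gives simpler proofs of all three of their theorems.

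The face lattice depends only on the multiplicities of the parts of $\lam$ (see Section~\ref{sec:prelim}), so we take $\lam=(1^{a_1},\ldots,m^{a_m})$ with every $a_k\ge1$. Our notation follows \cite{GKY}:
\begin{itemize}
\item $\delta_{x,y}$ is the Kronecker delta.
\item $S_a$ is the symmetric group on $a$ letters, $D_4$ is the dihedral group with $8$ elements, and $\Z_2$ is the group with $2$ elements.
\item $\lam'=(1^{a_m},\ldots,m^{a_1})$ has the multiplicities of $\lam$ in reverse order.
\end{itemize}

\begin{thm}[Diameter]\label{thm:diam}
If $\lam\ne(1),(1,2)$, then $\diam(\GT_\lam)=2m-2-\delta_{1,a_1}-\delta_{1,a_m}$.
\end{thm}

The two exceptions give a point and a segment. They are not listed in \cite[Theorem~1.1]{GKY}, but the formula fails for them.

\begin{thm}[Automorphisms for $m=2$]\label{thm:two}
Let $m=2$ and $a_1,a_2\ge2$. Then
\[
\Aut(\GT_\lam)\cong
\begin{cases}
D_4\times\Z_2\times\Z_2&\text{if }a_1=a_2\ge3,\\
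D_4\times\Z_2&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}[Automorphisms for $m\ge3$]\label{thm:three}
Let $m\ge3$. Put $r_1=\#\{k: a_k,a_{k+1}\ge2\}$, and let $r_2$ be $1$ or $0$ according as $\lam=\lam'$ or not. Then
\[
\Aut(\GT_\lam)\cong\bigl(S_{a_2}^{\delta_{1,a_1}}\times S_{a_{m-1}}^{\delta_{1,a_m}}\times\Z_2^{r_1+1}\bigr)\rtimes\Z_2^{r_2}.
\]
When $r_2=1$, the generator of the last factor acts by
\[
(\sigma_1,\sigma_2,\epsilon_1,\ldots,\epsilon_{r_1},\epsilon_{r_1+1})\mapsto(\sigma_2,\sigma_1,\epsilon_{r_1},\ldots,\epsilon_1,\epsilon_{r_1+1}).
\]
\end{thm}

For the partitions not covered by Theorems~\ref{thm:two} and~\ref{thm:three}, the polytope is a simplex.

The only earlier proofs we know are those of \cite{GKY}, and we replace their two long steps. For the lower bound on the diameter, \cite{GKY} establishes four conditions on a sequence of sets, reduces the sets to singletons by induction, and treats $a_1=1$ and $a_m=1$ separately. We use two checkerboard vertices, for which one direct count covers every case. To show that their list of automorphisms is complete, the authors of \cite{GKY} study chains of facets, a tree of such chains, orientations and distances of chains, and a tower of stabilizers. We show instead that the face lattice determines a directed graph, whose symmetries can be read off.

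Several ideas from \cite{GKY} remain. The upper bound on the diameter is a version of their two-phase argument. Our checkerboard vertices are a variant of their zigzag vertices, and like them we record which paths move along an edge. The generators of the automorphism group are theirs, as is the idea of examining dependent pairs of facets. None of the cited results is assumed below.

\begin{example}
For $\lam=(1,2,3)$, the directed graph has nodes $t_1,t_2,c,o$. Each $t_k$ has one arc to $c$ and one to $o$, and $c$ has two arcs to $o$. These six arcs are the six facets of $\GT_\lam$. One can exchange $t_1$ with $t_2$, and one can exchange the parallel arcs, so $\Aut(\GT_\lam)\cong\Z_2\times\Z_2$.
\end{example}

Section~\ref{sec:prelim} describes the faces of $\GT_\lam$ by flows. Section~\ref{sec:diam} proves Theorem~\ref{thm:diam}, and Section~\ref{sec:aut} proves Theorems~\ref{thm:two} and~\ref{thm:three}.

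\section{Preliminaries}\label{sec:prelim}

The material in this section is known. Proposition~\ref{prop:flow} is a form of the result of \cite[Section~3]{LMS}, and the description of faces of flow polytopes goes back to Gallo and Sodini \cite{GS} and Hille \cite{Hille}. We include the short proofs. Polytopes have \emph{vertices} and \emph{edges}, while directed graphs have \emph{nodes} and \emph{arcs}.

\subsection{Gelfand-Tsetlin Polytopes}
Number columns from the left and rows from the bottom. Let $\Delta=\{(x,y)\in\Z^2: x,y\ge1,\ x+y\le n\}$.

\begin{defn}[GT Polytope]
Set $z_{i,n+1-i}=\lam_i$ for $1\le i\le n$. The polytope $\GT_\lam$ consists of all $z\in\R^\Delta$ with $z_{x,y+1}\le z_{x,y}\le z_{x+1,y}$ for every $(x,y)\in\Delta$.
\end{defn}

\begin{defn}[Networks and Flows]
A \emph{network} is a finite acyclic directed graph, possibly with parallel arcs, with a unique sink $o$, called the \emph{root}, and a \emph{supply} $b(p)\ge0$ at each node $p\ne o$. The nodes of positive supply are the \emph{terminals}. Write $\In(p)$ and $\Out(p)$ for the sets of arcs entering and leaving $p$. A \emph{flow} is a nonnegative function $f$ on the arcs such that
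\begin{equation}\label{eq:flow}
\sum_{e\in\Out(p)}f(e)=b(p)+\sum_{e\in\In(p)}f(e)\qquad\text{for all }p\ne o.
\end{equation}
\end{defn}

Let $\Gamma_\lam$ be the following network on $\Delta\cup\{o\}$. Each $(x,y)\in\Delta$ has a \emph{left} arc to $(x-1,y)$ and a \emph{down} arc to $(x,y-1)$, where every point on a coordinate axis stands for $o$. The supply is $\lam_{x+1}-\lam_x$ at $(x,n-x)$ and zero elsewhere. With $s_0=0$ and $s_k=a_1+\cdots+a_k$, the terminals are
\[
t_k=(s_k,\,n-s_k),\qquad 1\le k\le m-1.
\]

\begin{prop}\label{prop:flow}
$\GT_\lam$ is affinely isomorphic to the polytope of flows on $\Gamma_\lam$.
\end{prop}

\begin{proof}
Give the left arc at $(x,y)$ the value $z_{x,y}-z_{x,y+1}$, and the down arc the value $z_{x+1,y}-z_{x,y}$. Both sides of \eqref{eq:flow} at $(x,y)$ then equal $z_{x+1,y}-z_{x,y+1}$. Splitting this amount into two nonnegative parts is the same as choosing $z_{x,y}$ in $[z_{x,y+1},z_{x+1,y}]$. By descending induction on $x+y$, every flow therefore comes from exactly one $z\in\GT_\lam$.
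\end{proof}

\subsection{Faces and Supports}
The \emph{support} of a flow is the set of arcs on which it is positive. For $\Gamma_\lam$, the supports are the ladder diagrams of \cite{ACK,GKY} with the two axes collapsed to a point.

\begin{lem}\label{lem:faces}
In any network, a set $S$ of arcs is a support if and only if, for every $p\ne o$,
\begin{equation}\label{eq:support}
S\text{ meets }\Out(p)\iff p\text{ is a terminal or }S\text{ meets }\In(p).
\end{equation}
The supports, ordered by inclusion, form the poset of nonempty faces of the flow polytope. The face with support $S$ has dimension $|S|-\#\{p: S\text{ meets }\Out(p)\}$.
\end{lem}

\begin{proof}
Condition \eqref{eq:support} is necessary by \eqref{eq:flow}. If it holds, go through the nodes in topological order and divide the amount available at $p$ equally among the arcs of $S\cap\Out(p)$. This gives a flow with support $S$.

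Faces are obtained by setting coordinates to zero. So the nonempty faces correspond to the supports, with $S$ giving the set of flows that vanish outside $S$. The affine hull of this face is defined in $\R^S$ by the equations \eqref{eq:flow}. If $S$ misses $\Out(p)$, the equation at $p$ reads $0=0$. The other equations are independent, since in topological order each one involves a new variable.
\end{proof}

In particular, the face lattice of $\GT_\lam$ depends only on $a_1,\ldots,a_m$.

\begin{defn}[Routings]
A \emph{routing} $u$ selects one arc leaving each node $p\ne o$. Following the selected arcs from the terminal $t_k$ gives a path $u_k$ to the root. We say that $u$ \emph{visits} the nodes other than $o$ on these paths, and we write $T(u)$ for the set of their arcs. A \emph{conflict} of two routings is a node that both visit and at which they select different arcs.
\end{defn}

\begin{lem}\label{lem:conflict}
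The supports of the vertices are the sets $T(u)$. The vertices given by two routings are equal if and only if there is no conflict, and adjacent if and only if there is exactly one.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:faces}, each $T(u)$ is the support of a face of dimension $0$, and every support contains some $T(u)$. The smallest face containing the vertices of $u$ and $v$ has support $T(u)\cup T(v)$, so its dimension is the number of conflicts.
\end{proof}

\section{Combinatorial Diameter}\label{sec:diam}

If $m=1$, then $\GT_\lam$ is a point, and the formula of Theorem~\ref{thm:diam} gives $0$ for $\lam\ne(1)$. So assume $m\ge2$ and $n\ge3$, and put $\delta=\delta_{1,a_1}+\delta_{1,a_m}$. Call a terminal \emph{extreme} if it lies in column $1$ or row $1$. The first case means that it is $t_1$ and $a_1=1$, and the second that it is $t_{m-1}$ and $a_m=1$. No terminal lies in both, since $n\ge3$. Thus there are $\delta$ extreme terminals.

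\begin{lem}\label{lem:upper}
$\diam(\GT_\lam)\le 2m-2-\delta$.
\end{lem}

\begin{proof}
We modify two given routings $u$ and $v$ until they coincide. By Lemma~\ref{lem:conflict}, changing a routing on a set of nodes costs nothing if it visits none of them, and costs at most one edge if it visits one of them.

First we make the paths from the extreme terminals agree. Suppose $t_1$ lies in column $1$ and $u_1\ne v_1$. The two paths descend the column together to a node where one goes left to the root and the other goes down. Change the latter routing at that node, so that $u_1=v_1$. Treat a terminal in row $1$ symmetrically. Each change is made where $u$ and $v$ disagree, so it does not disturb a path they already share. The cost is at most $\delta$. Let $K$ be the set of nodes on these $\delta$ shared paths.

Next, in each routing, make all nodes outside $K$ point left, one row at a time from the top. When we reach a row, every path starting higher up runs left until it meets $K$ or the root, and it never leaves $K$ after entering it. So a node of this row outside $K$ can be visited only by the path from a non-extreme terminal in the same row. There is at most one such terminal, and its path points down at no more than one node of the row. Each routing therefore pays at most one edge per non-extreme terminal.

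The routings now coincide, at a total cost of at most $\delta+2(m-1-\delta)=2m-2-\delta$.
\end{proof}

\begin{lem}\label{lem:lower}
$\diam(\GT_\lam)\ge 2m-2-\delta$.
\end{lem}

\begin{proof}
Let $u$ point left at $(x,y)$ if $x+y\equiv n\pmod 2$, and down otherwise. Let $v$ make the opposite choice at every node; see Figure~\ref{fig:checker}. Throughout this proof we ignore the root. The nodes of $u_i$ and $v_j$ are the points of $\Delta$ of the forms
\begin{equation}\label{eq:stairs}
u_i:\ \ t_i-(r,r),\ \ t_i-(r+1,r);\qquad\quad v_j:\ \ t_j-(r,r),\ \ t_j-(r,r+1)\qquad(r\ge0).
\end{equation}
Comparing coordinate sums shows that the paths of $u$ are pairwise disjoint, as are those of $v$. It also gives the following fact.
\begin{itemize}
\item[$(*)$] If $t_i$ is not in row $1$ and $t_j$ is not in column $1$, then $u_i$ and $v_j$ do not have exactly one common node.
\end{itemize}
Indeed, if these paths meet, then $t_i=t_j$ or $t_i-(1,0)=t_j-(0,1)$. In either case this point $q$ lies in the row of $t_i$ and the column of $t_j$. Hence $q-(1,1)\in\Delta$, and by \eqref{eq:stairs} both $q$ and $q-(1,1)$ are common nodes.

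Take any walk in the 1-skeleton from the vertex of $u$ to the vertex of $v$. Each step has exactly one conflict. A path that changes in this step contains the conflict both before and after the change, because its two versions separate at a conflict. Since $u_k\ne v_k$, the path from $t_k$ changes at least once. Let $f_k$ be the first step and $\ell_k$ the last step in which it changes.

If $f_i=f_j$, the conflict of that step lies on $u_i$ and $u_j$, so $i=j$. In the same way the $\ell_k$ are distinct. If $f_i=\ell_j$, then $u_i$ is present just before that step, $v_j$ is present just after it, and both contain its conflict. As $u$ and $v$ disagree everywhere, every common node of $u_i$ and $v_j$ is a conflict of that step. So they have exactly one common node. By $(*)$, the steps
\[
f_i\quad(t_i\text{ not in row }1),\qquad\qquad \ell_j\quad(t_j\text{ not in column }1)
\]
are therefore all distinct. There are $2(m-1)-\delta$ of them.
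\end{proof}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0,4.4)--(0,0)--(4.4,0);
\foreach \x/\y in {1/1,1/2,1/3,1/4,2/1,2/2,2/3,3/1,3/2,4/1}{\fill (\x,\y) circle (2pt);}
\draw[very thick,->] (2,3)--(1,3)--(1,2)--(0,2);
\draw[very thick,->] (3,2)--(2,2)--(2,1)--(1,1)--(1,0);
\draw[thick,dashed,->] (2,3)--(2,2)--(1,2)--(1,1)--(0,1);
\draw[thick,dashed,->] (3,2)--(3,1)--(2,1)--(2,0);
\node[above right] at (2,3) {$t_1$};
\node[above right] at (3,2) {$t_2$};
\end{tikzpicture}
\caption{The paths of $u$ (solid) and $v$ (dashed) for $\lam=(1^2,2,3^2)$.}
\label{fig:checker}
\end{figure}

The two lemmas give Theorem~\ref{thm:diam}.

\section{Combinatorial Automorphisms}\label{sec:aut}

Assume from now on that $m\ge3$, or that $m=2$ and $a_1,a_2\ge2$. In Section~\ref{sub:network} we shrink $\Gamma_\lam$ to a network $G$ whose arcs are the facets of $\GT_\lam$. Section~\ref{sub:sym} exhibits the groups of Theorems~\ref{thm:two} and~\ref{thm:three} as symmetries of $G$. Section~\ref{sub:pairs} recovers $G$ from the face lattice, and Section~\ref{sub:group} concludes that there are no other automorphisms.

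\subsection{The Reduced Network}\label{sub:network}
Nodes that cannot be reached from a terminal carry no flow, so we delete them. What remains of $\Delta$ is a Young diagram $Y$ with outer corners $t_1,\ldots,t_{m-1}$. Call $(x,y)\in Y$ a \emph{crossing} if both $(x+1,y)$ and $(x,y+1)$ lie in $Y$. The crossings form a Young diagram $C$ containing $(1,1)$. The other nodes of $Y$ are last in their row or column, and they form the disjoint \emph{hooks}
\[
H_k=\{(x,n-s_k): s_{k-1}<x\le s_k\}\cup\{(s_k,y): n-s_{k+1}<y\le n-s_k\},\qquad 1\le k\le m-1.
\]

Let $G$ be the network obtained by contracting each $H_k$ to its terminal $t_k$, and let $E$ be its set of arcs; see Figure~\ref{fig:reduced}. This is the standard contraction of idle arcs (see for example \cite{HO}), and it does not change the flow polytope. Indeed, each node of $H_k\setminus\{t_k\}$ is entered by a single arc, which comes from $H_k$. So the values on the arcs inside $H_k$ are sums of values on the arcs leaving $H_k$, and the equations on $H_k$ require only that the latter add up to $b(t_k)$.

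\begin{figure}[h]
\begin{tikzpicture}[scale=0.95]
\draw[gray] (0,4.4)--(0,0)--(3.8,0);
\draw[gray!35,line width=11pt,line cap=round] (1,4)--(1,3);
\draw[gray!35,line width=11pt,line cap=round,line join=round] (2,2)--(3,2)--(3,1);
\foreach \x/\y in {1/1,1/2,1/3,1/4,2/1,2/2,3/1,3/2}{
  \draw[->] (\x,\y)--++(-0.9,0);
  \draw[->] (\x,\y)--++(0,-0.9);}
\foreach \x/\y in {1/1,1/2,2/1}{\fill (\x,\y) circle (2.3pt);}
\node at (1.5,4.2) {$t_1$};
\node at (3.5,2.2) {$t_2$};
\node[above right] at (1,2) {$c_2$};
\end{tikzpicture}
\caption{The network $G$ for $\lam=(1,2^2,3^2)$. Each shaded hook is one terminal, the dots are the crossings, and the axes are the root.}
\label{fig:reduced}
\end{figure}

A \emph{bundle} is the set of all arcs with a given tail and a given head.

\begin{lem}\label{lem:G}
The network $G$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item Two arcs enter and two arcs leave each crossing. No arc enters $t_k$, and $a_k+a_{k+1}$ arcs leave it.
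\item The crossings entered from two different terminals are $c_k=(s_{k-1},n-s_k)$ for $2\le k\le m-1$. The arcs entering $c_k$ come from $t_{k-1}$ and $t_k$.
\item Every bundle has at most one arc, apart from the following:
\begin{itemize}
\item two arcs from $(1,1)$ to $o$;
\item two arcs from $t_k$ to $(s_k-1,n-s_k-1)$, whenever $a_k,a_{k+1}\ge2$;
\item for $m=2$, two arcs from $t_1$ to $o$;
\item for $m\ge3$, the $a_2$ arcs from $t_1$ to $o$ if $a_1=1$, and the $a_{m-1}$ arcs from $t_{m-1}$ to $o$ if $a_m=1$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The hook $H_k$ has $a_k+a_{k+1}-1$ nodes, each with two outgoing arcs, and $a_k+a_{k+1}-2$ of these arcs stay in $H_k$. This gives (a).

A crossing $(x,y)$ is entered from $(x,y+1)$ and $(x+1,y)$. These points lie in two different hooks exactly when they are the bottom end of some $H_{k-1}$ and the left end of $H_k$, which gives (b). They lie in the same hook $H_k$ exactly when they are the two neighbors of $t_k$ and $a_k,a_{k+1}\ge2$. No two arcs join the same two crossings, so it remains to count arcs to $o$. These are the left arcs in column $1$ and the down arcs in row $1$. Column $1$ meets only the hook $H_1$, in $a_2$ nodes if $a_1=1$ and in one node otherwise. The symmetric statement holds for row $1$ and $H_{m-1}$. This gives (c).
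\end{proof}

By Lemma~\ref{lem:G}(a) and \eqref{eq:support}, the set $E$ and all the sets $E\setminus\{e\}$ are supports. So there is one facet $F_e$ for each $e\in E$, and the face with support $S$ lies in $F_e$ exactly when $e\notin S$. We may therefore identify
\[
\Aut(\GT_\lam)=\{\text{permutations of $E$ that send supports to supports}\}.
\]
This group contains the automorphism group $\Aut(G)$ of the directed graph $G$, since the terminals are the nodes that no arc enters.

\subsection{Automorphisms}\label{sub:sym}
We use three kinds of symmetry.
\begin{itemize}
\item Let $N\subseteq\Aut(G)$ be the subgroup that fixes every node. It is the product of the symmetric groups of the bundles.
\item If $\lam=\lam'$, the reflection $(x,y)\mapsto(y,x)$ gives an involution $\rho\in\Aut(G)$.
\item If $m=2$, then $C$ is the rectangle $[1,a_1-1]\times[1,a_2-1]$. The half-turn $(x,y)\mapsto(a_1-x,a_2-y)$ permutes the unit segments with an endpoint in $C$. These are all the arcs except the two from $t_1$ to $o$. Fixing those two, we obtain an involution $\tau$ of $E$ that reverses directions and exchanges $t_1$ with $o$. The supports are the nonempty unions of paths from $t_1$ to $o$, so $\tau\in\Aut(\GT_\lam)$.
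\end{itemize}
Let $A_\lam\subseteq\Aut(\GT_\lam)$ be generated by $N$ and by whichever of $\rho$ and $\tau$ are defined.

\begin{prop}\label{prop:A}
The group $A_\lam$ has the form stated in Theorem~\ref{thm:two} if $m=2$, and in Theorem~\ref{thm:three} if $m\ge3$.
\end{prop}

\begin{proof}
Let $m=2$. By Lemma~\ref{lem:G}(c) there are three bundles of size two, and $N\cong\Z_2^3$. The involution $\tau$ exchanges two of these bundles and fixes the third, so $\langle N,\tau\rangle\cong(\Z_2^2\rtimes\Z_2)\times\Z_2\cong D_4\times\Z_2$. If $a_1=a_2=2$, then $\rho$ fixes every node and lies in $N$. If $a_1=a_2\ge3$, then $\rho\notin\langle N,\tau\rangle$, since it acts on $C$ neither trivially nor as the half-turn. It commutes with $\tau$, and it commutes with $N$ because it preserves each of the three bundles. So it contributes a direct factor $\Z_2$.

Let $m\ge3$. Lemma~\ref{lem:G}(c) gives $N\cong S_{a_2}^{\delta_{1,a_1}}\times S_{a_{m-1}}^{\delta_{1,a_m}}\times\Z_2^{r_1+1}$, where the last copy of $\Z_2$ belongs to the bundle at $(1,1)$. If $\lam=\lam'$, then $\rho$ fixes $(1,1)$ and exchanges $t_k$ with $t_{m-k}$. So $\rho\notin N$, and conjugation by $\rho$ permutes the factors of $N$ as stated.
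\end{proof}

\subsection{Pairs of Facets}\label{sub:pairs}
Call a pair of distinct arcs $\{e,e'\}$ \emph{dependent} if $F_e\cap F_{e'}$ is nonempty and lies in a third facet. Equivalently, $E\setminus\{e,e'\}$ contains a support but is not itself a support.

\begin{lem}\label{lem:pairs}
The dependent pairs are the sets $\In(p)$ and $\Out(p)$ for $p\in C$. For both pairs at $p$, the largest support avoiding the pair is $E_p=E\setminus(\In(p)\cup\Out(p))$.
\end{lem}

\begin{proof}
Removing a pair from $E$ violates \eqref{eq:support} at a node $p$ only if the pair is $\In(p)$ or $\Out(p)$. If $p$ is a terminal, then no support avoids $\Out(p)$. If $p$ is a crossing, a support avoiding one of the two pairs avoids both, so it lies in $E_p$. Finally, $E_p$ is a support by Lemma~\ref{lem:G}: every other crossing loses at most one arc, and a terminal loses either at most one of at least two arcs, or two of at least four.
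\end{proof}

\begin{prop}\label{prop:recover}
Let $\phi\in\Aut(\GT_\lam)$. Then either $\phi\in\Aut(G)$, or $m=2$ and $\tau\phi\in\Aut(G)$.
\end{prop}

\begin{proof}
The sets $E_p$ are distinct, since two crossings share at most one arc. By Lemma~\ref{lem:pairs}, $\phi$ therefore induces a permutation of $C$, and it maps $\In(p)$ and $\Out(p)$ to $\In(\phi p)$ and $\Out(\phi p)$ in some order. Say that $\phi$ \emph{reverses} $p$ if it maps $\In(p)$ to $\Out(\phi p)$. If an arc $e$ goes from a crossing $p$ to a crossing $q$, then $\phi(e)$ joins $\phi p$ and $\phi q$, so it enters $\phi p$ exactly when it leaves $\phi q$. Thus $\phi$ reverses $p$ exactly when it reverses $q$. As $C$ is connected, $\phi$ reverses all crossings or none.

Call two arcs \emph{compatible} if the support of some vertex contains both. This relation is preserved by $\phi$. By Lemma~\ref{lem:conflict}, two distinct arcs leaving the same node are never compatible, while two arcs leaving different terminals always are. If $m\ge3$, the arcs of $\In(c_2)$ are thus compatible, so $\phi$ does not reverse $c_2$. If $m=2$ and $\phi$ reverses all crossings, replace $\phi$ by $\tau\phi$. In both cases, no crossing is now reversed.

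It follows that $\phi$ permutes the arcs that leave no crossing, which are the arcs leaving terminals. Two of these leave the same terminal exactly when they are not compatible, so $\phi$ permutes the sets $\Out(t_k)$. It also permutes the arcs that enter no crossing, which form $\In(o)$. Hence $\phi$ respects the tail and the head of every arc.
\end{proof}

\subsection{The Automorphism Group}\label{sub:group}

\begin{lem}\label{lem:C}
Every $\phi\in\Aut(G)$ acts on $C$ as the identity or as the reflection $(x,y)\mapsto(y,x)$.
\end{lem}

\begin{proof}
The crossing $(1,1)$ is the only one with two arcs to $o$, so it is fixed. The crossings with one arc to $o$ are the remaining ones in column $1$ and row $1$. They form two directed paths leading to $(1,1)$, possibly empty, and $\phi$ either fixes these paths pointwise or exchanges them. Any other crossing $(x,y)$ is the only crossing with arcs to both $(x-1,y)$ and $(x,y-1)$. The claim follows by induction on $x+y$.
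\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:three}]
By Propositions~\ref{prop:A} and~\ref{prop:recover}, it suffices to show that every $\phi\in\Aut(G)$ lies in $A_\lam$.

Let $m=2$. Then $\phi$ fixes $t_1$ and $o$. If it fixes every crossing, then $\phi\in N$. Otherwise it reflects the rectangle $C$ by Lemma~\ref{lem:C}, so $a_1=a_2$ and $\rho\phi\in N$.

Let $m\ge3$. By Lemma~\ref{lem:G}(b), $\phi$ either fixes or reverses the sequence
\[
t_1,\ c_2,\ t_2,\ \ldots,\ c_{m-1},\ t_{m-1}.
\]
Suppose it reverses the sequence. The coordinates of $c_k$ add up to $n-a_k$, and $\phi$ preserves coordinate sums on $C$ by Lemma~\ref{lem:C}. So $a_k=a_{m+1-k}$ for $2\le k\le m-1$. Comparing the out-degrees of $t_1$ and $t_{m-1}$ then gives $a_1=a_m$. Thus $\lam=\lam'$, and we replace $\phi$ by $\rho\phi$.

We may now assume that $\phi$ fixes every $t_k$ and every $c_k$. Suppose it acts on $C$ as the reflection. Then it exchanges the top crossing $(1,h)$ of column $1$, which is entered from $t_1$, with the last crossing $(h,1)$ of row $1$, which is entered from $t_{m-1}$. So $(1,h)$ is entered from both of these terminals. It is therefore one of the $c_k$ and is fixed, which forces $h=1$ and $C=\{(1,1)\}$. In either case of Lemma~\ref{lem:C}, then, $\phi$ fixes every node and lies in $N$.
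\end{proof}

\end{document}
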